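\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\ad}{{\rm ad}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\kp}{\kappa}

\title[Connected sets of Majorana axes]{Almost all finite connected sets of Majorana axes are of wreath type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Norton--Sakuma theorem describes the configurations generated by two Majorana axes. We treat any number of generators and show that, with finitely many exceptions, a finite connected set of Majorana axes is the class of transpositions of a wreath product $K\wr S_n$, where $K$ has bounded order. Only the basic Majorana axioms are assumed.
\end{abstract}
\maketitle

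\section{Introduction}
Majorana algebras were defined by Ivanov~\cite{Iv} to describe the Monster through the axes of the Griess algebra, and they are the model for the axial algebras of Monster type of~\cite{HRS}. A basic problem is to determine which groups they produce. The case of two axes was settled in~\cite{Sa,IPSS}, and was extended to all Monster types by Yabe~\cite{Yabe}, Franchi and Mainardis~\cite{FM}, and Franchi, Mainardis, McInroy and Turner (see the survey~\cite{GS}). The results on more axes concern special families, such as minimal $3$-generated algebras~\cite{MSW} or standard representations of symmetric groups~\cite{FIM}. The closest general results are those for axes with only three eigenvalues, which lead to $3$-transposition groups~\cite{HRS2}; inside vertex operator algebras such systems were classified by Matsuo~\cite{Ma} and by Jiang, Lam and Yamauchi~\cite{JLY}. Here we determine, up to finitely many exceptions, all finite connected sets of Majorana axes, and hence their groups.

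Throughout, $V$ is a {\it Majorana algebra}. That is, $V$ is a commutative real algebra with a positive definite inner product satisfying $(uv,w)=(u,vw)$ and the {\it Norton inequality} $(u^2,v^2)\geq (uv,uv)$, and $V$ is generated by {\it axes}: primitive idempotents of length $1$ with the fusion law of Monster type $(\frac14,\frac1{32})$. We assume neither that $V$ is finite-dimensional nor any of the additional axioms on dihedral subalgebras. For an axis $b$, the Miyamoto involution $\tau_b$ negates the $\frac1{32}$-eigenspace of $\ad_b$ and fixes the other eigenspaces. We write $v^b$ for $v^{\tau_b}$. A set $X$ of axes is {\it closed} if $a^b\in X$ for all $a,b\in X$. Its {\it Miyamoto group} is the group induced by the $\tau_b$, $b\in X$, on the subalgebra generated by $X$, and $X$ is {\it connected} if it is closed and this group is transitive on it.

By the Norton--Sakuma theorem~\cite{IPSS,HRS}, two distinct axes $a_0,a_1$ have one of the following {\it types}.
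$$
\begin{array}{c|cccccccc}
\mbox{type}&2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
256\,(a_0,a_1)&32&0&13&4&8&4&6&5
\end{array}
$$
If $n$ is the number in the type, the closed set they generate is $\{a_i\mid i \bmod n\}$, with $a_i^{a_j}=a_{2j-i}$, and $(\tau_{a_0}\tau_{a_1})^n=1$. In type $2B$, $a_0a_1=0$. In type $4B$, the pair $a_0,a_2$ has type $2A$. In type $6A$, we call $a_3$ the {\it opposite} of $a_0$; it has type $2A$ with $a_0$ and type $3A$ with $a_1$. Two axes {\it commute} if $n=2$, and are an {\it odd pair} if $n$ is odd. The table shows that $V$ has finitely many axes if it is finite-dimensional.

For a group $K$, let $X(K,n)$ be the conjugacy class of $(1,2)$ in $K\wr S_n$. It has $|K|$ elements over each transposition of $S_n$. We say that a closed set is {\it of wreath type $(K,n)$} if it can be identified with $X(K,n)$ so that $a^b$ is given by conjugation, axes over disjoint transpositions have type $2B$, and axes over transpositions with exactly one common point have type $3C$. We prove the following.

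\begin{theorem}\label{main}
There is an absolute constant $N$ such that every finite connected set of more than $N$ axes in a Majorana algebra is of wreath type $(K,n)$, with $|K|\leq N$ and $n\geq 5$.
\end{theorem}

\begin{cor}\label{cor}
Let $X$ be a finite connected set of axes in a Majorana algebra $V$.
\begin{enumerate}
\item If the Miyamoto group of $X$ is soluble or perfect, then $|X|\leq N$.
\item If $V$ has an identity $\mathbf 1$, then $|X|\leq 5N(\mathbf 1,\mathbf 1)^2$.
\end{enumerate}
\end{cor}

The axes of the Griess algebra form one of the exceptions. Sets of wreath type with $|K|\leq 2$ exist for every $n$, by the construction of Chen and Lam~\cite{CL}. The theorem fails without the Norton inequality, because the Matsuo algebras of the groups $3^r{:}2$ with parameter $\frac1{32}$ are all positive definite. It describes the axes rather than the algebras they generate, which in general are not determined by the types of the pairs~\cite{Wh}. Our proof uses the classification of finite simple groups and does not give a value for $N$. For the standard results on finite groups we refer to~\cite{GLS}.

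Decomposing a vector $v$ into eigenvectors for an axis $b$ gives
\begin{equation}\label{basic}
(b,v^2)\geq \tfrac1{128}|v-v^b|^2\quad\mbox{and}\quad (b,vv^b)\geq (b,v)^2-\tfrac1{128}|v-v^b|^2 .
\end{equation}
If $X$ is finite and connected and $\omega$ is the mean of its elements, then $(a,\omega)=|\omega|^2$ for all $a\in X$. So, by Bessel's inequality,
\begin{equation}\label{sparse}
|\omega|^2\leq 1/r\quad\mbox{if $X$ contains $r$ pairwise orthogonal axes.}
\end{equation}
In that case each axis is orthogonal to all but a fraction $64/r$ of $X$.

\section{The algebra $3A$}
Set $\kp:=\frac{135}{2048}$. A closed triple $\ell=\{a,b,b'\}$ of type $3A$ generates an algebra $B$ with basis $a,b,b',u$, where $u=u_\ell$ is an idempotent, $(u,u)=\frac85$, $(a,u)=\frac14$, and
$$
ab=\tfrac1{32}(2a+2b+b')-\kp u,\qquad au=\tfrac19(2a-b-b')+\tfrac5{32}u
$$
(see~\cite{IPSS}). Put $S:=a+b+b'$. The identity of $B$ is $e:=\frac{16}{21}S+\frac9{14}u$. Let $P_a$ be the projection of $V$ onto the $\frac14$-eigenspace of $a$. Then
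\begin{equation}\label{p}
p_\ell:=P_au=-\tfrac19a-\tfrac49(b+b')+\tfrac58u,\qquad P_ab=-\tfrac{27}{64}\,p_\ell .
\end{equation}
Set $\Pi:=\frac13(P_a+P_b+P_{b'})$. The space $U:=B^\perp$ is invariant under multiplication by $B$ and under $\langle\tau_a,\tau_b\rangle\cong S_3$. Let $U_1$ be the space of $S_3$-fixed vectors in $U$, and $U_2$ the sum of its $2$-dimensional irreducible submodules.

\begin{lemma}\label{module}
The operator $\Pi$ is diagonalisable on $U_1$ and on $U_2$, and $\ad_e$ is scalar on each eigenspace, with the following possible values.
$$
\begin{array}{c|cccc|cccc}
&\multicolumn{4}{c|}{U_1}&\multicolumn{4}{c}{U_2}\\ \hline
\Pi&0&1/4&5/8&1&0&3/16&3/8&1/2\\
140\,\ad_e&0&38&50&116&8&50&38&60
\end{array}
$$
Let $v\in U_1$ with $\Pi v=v$, and let $w,w'\in U_i$ be eigenvectors for $\Pi$. Then $(vw,w')=0$, unless their eigenvalues are $0$ and $1/i$ in some order.
\end{lemma}
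\begin{proof}
We work on the space $U^+$ of $\tau_a$-fixed vectors in $U$. Let $P:=P_a$ and let $Q$ be the projection onto $U_1$. The compression to $U^+$ of each element of $S_3$ outside $\langle\tau_a\rangle$ is $C:=\frac12(3Q-1)$. Since $\ad_b=\frac14P_b+\frac1{64}(1-\tau_b)$ on $U$, we get
$$
\ad_{b+b'}=\tfrac12CPC+\tfrac1{32}(1-C).
$$
Now $105e=108p_\ell+92a+128(b+b')$. By the fusion law, $\ad_e$ preserves the image and the kernel of $P$, while $\ad_{p_\ell}$ maps each into the other. The operator $x:=(P+Q-1)^2$ commutes with $P$ and $Q$, and satisfies $PQP=xP$ and $(1-P)Q(1-P)=(1-x)(1-P)$. Taking diagonal blocks, we obtain
$$
105\,\ad_e=150x-144x^2+9(4x-1)(8x-5)P .
$$
As $\ad_e$ commutes with $Q$ and $(PQ-QP)^2=x(x-1)$, it follows that $x(x-1)(4x-1)(8x-5)=0$. Since $\Pi=x$ on $U_1$ and $\Pi=\frac12(1-x)$ on $U^+\cap U_2$, this gives the table.

The vector $v$ is a $\frac14$-eigenvector for $a$, $b$ and $b'$. Hence the fusion law gives
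$$
(v\,P_aw,w')+(vw,P_aw')=\tfrac12\big(v(w+w^a),w'\big).
$$
Averaging over the three axes yields $(v\,\Pi w,w')+(vw,\Pi w')=\frac1i(vw,w')$, and the last assertion follows from the table.
\end{proof}

For $p\in\{3,5\}$, a {\it flat} of dimension $r$ is a closed set that can be identified with $\F_p^r$ so that $\tau_b$ acts as $a\mapsto 2b-a$. Consider a flat $\F_3^2$ in which all pairs have type $3A$. If $a,b\in\ell$ are distinct and $c\notin\ell$, then $(ab,c)=\frac5{32}\cdot\frac{13}{256}-\kp(u_\ell,c)$. This is symmetric in $a,b,c$, and $\langle\tau_a,\tau_b\rangle$ is transitive on the points off $\ell$. So $y:=(u_\ell,c)$ is the same for all lines $\ell$ and all $c\notin \ell$. If two lines $\ell,n$ meet in $a$, and $c\in n\setminus\ell$, the equality $(u_\ell,ac)=(au_\ell,c)$ gives
\begin{equation}\label{meet}
(u_\ell,u_n)=\tfrac{32}{135}(1-4y),\qquad (p_\ell,p_n)=\tfrac1{108}(13-160y).
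\end{equation}
For distinct parallel lines $\ell,m$, the value $(u_\ell,u_m)$ depends only on their direction. Let $\bar q$ be its mean over the four directions.

\begin{lemma}\label{plane}
We cannot have both $y\leq 0.0815$ and $\bar q\geq 0.213$.
\end{lemma}
\begin{proof}
Assume the contrary. Choose parallel lines $\ell,m,m'$ with $q:=(u_\ell,u_m)\leq\bar q$, and let $q'$ be the mean over the other three directions. We use the above notation for $\ell$. Fix $c\in m$. Let $c_1$ be the mean of $m\cup m'$, let $s$ be the mean of $m$, and put $c_2:=c-s\in U_2$. The projection of $c$ onto $B$ is
$$
c_B=\tfrac1{192}\big((13-40y)e+(160y-13)u_\ell\big),
$$
and $\tilde c:=c_1-c_B\in U_1$. Let $T$ be the sum of the $u_n$ over the nine lines $n$ not parallel to $\ell$, and $T_c$ the sum over the three of them through $c$. The multiplication table and Equation~(\ref{p}) give
\begin{align}
\Pi c_1&=\tfrac1{64}S+\tfrac38c_1-\tfrac{15}{512}T,\qquad \Pi c_2=\tfrac3{16}c_2-\tfrac{15}{512}(3T_c-T),\nonumber\\
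c_1^2&=\tfrac18\Pi c_1+\tfrac{15}{64}c_1+\tfrac5{1536}S-\tfrac\kp6(u_m+u_{m'}),\label{c1}\\
s^2&=\tfrac7{16}s-\tfrac{2\kp}3u_m.\label{s}
\end{align}
Let $v$ be the component of $\tilde c$ with $\Pi$-eigenvalue $1$, and $w$ the component of $c_2$ with $\Pi$-eigenvalue $\frac12$. Define
\begin{align*}
F_1(x)&:=140(e,x^2)-200(\Pi x,x)+192|\Pi x|^2,\\
F_2(x)&:=140(e,x^2)-8|x|^2-368(\Pi x,x)+768|\Pi x|^2 .
\end{align*}
By Lemma~\ref{module}, $108|v|^2=F_1(c_1)-F_1(c_B)$ and $60|w|^2=F_2(c_2)$. Note that $(e,c_2^2)=(e,c-s^2)$. Substituting the inner products found above, we get
$$
F_1(c_1)=\tfrac{3961}{8192}+\tfrac{1575}{128}y+15\kp(3q'-2q),\qquad F_1(c_B)=\tfrac{8281}{8192}-\tfrac{585}{128}y+\tfrac{675}8y^2,
$$
and $F_2(c_2)=\frac{405}8y-60\kp(3q'-q)$. Since $3q'-2q\geq\bar q$ and $3q'-q\geq 2\bar q$,
$$
|v|^2\geq\tfrac1{1024}(160y-800y^2-3.01),\qquad |w|^2\leq\tfrac{27}{32}y-0.028 .
$$
In particular $y\geq 0.033$. Checking the two ends of the interval $[0.033,0.0815]$ and using concavity, we find
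\begin{equation}\label{vw}
v\neq0,\qquad |w|^2<0.041,\qquad |w|^2<8.96\,|v|^2 .
\end{equation}

The linear function $\Theta(x):=(x,v^2)/|v|^2$ is $S_3$-invariant, and $\Theta(x^2)\geq\Theta(x)^2$ by the Norton inequality. We have $\Theta(S)=\frac34$, $\Theta(e)=\frac{29}{35}$, $\Theta(u_\ell)=\frac25$ and, by the fusion law, $\Theta(\Pi c_1)=0$. Put $h:=\Theta(c)=\Theta(c_1)$, so that $\Theta(\tilde c)=h-\frac{13}{448}-\frac9{56}y$. By Lemma~\ref{module}, $\Theta$ vanishes on $\Pi U_1$, which contains $e\tilde c$ and $c_B\tilde c$. Hence $\Theta(c_1^2)\geq\Theta(\tilde c^2)$, and taking $x=\tilde c+\frac{35}6\Theta(\tilde c)e$ in $\Theta(x^2)\geq\Theta(x)^2$ gives $\Theta(\tilde c^2)\geq\frac{35}6\Theta(\tilde c)^2$. As $\Theta(u_m)\geq0$, Equation~(\ref{c1}) now yields
$$
\tfrac{35}6\big(h-\tfrac{13}{448}-\tfrac9{56}y\big)^2\leq\tfrac{15}{64}h+\tfrac5{2048},
$$
whence $h<0.113$.

Next, Lemma~\ref{module} gives $(c_1^2,v)=2h|v|^2$ and $(c_2^2,v)=2(cv,w)$. Also $(c_2^2,v)=(c-s^2,v)$. So, by Equations~(\ref{c1}) and~(\ref{s}),
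$$
2h|v|^2=\tfrac{23}{64}|v|^2-\tfrac\kp3(u_m,v),\qquad 2(cv,w)=\tfrac9{16}|v|^2+\tfrac{2\kp}3(u_m,v).
$$
Therefore $(cv-hv,w)=(\frac{41}{64}-2h)|v|^2$. Since $c$ is an axis and $(c,v)=|v|^2$, we have $|cv|^2\leq\frac14h|v|^2+\frac34|v|^4$, and so $|cv-hv|^2\leq\frac1{64}|v|^2+\frac34|v|^4$. By the Cauchy--Schwarz inequality,
$$
0.171\,|v|^2\leq\big(\tfrac{41}{64}-2h\big)^2|v|^2\leq|w|^2\big(\tfrac1{64}+\tfrac34|v|^2\big)\leq\tfrac1{64}|w|^2+0.031\,|v|^2 .
$$
Thus $|w|^2\geq8.96\,|v|^2$, contradicting~(\ref{vw}).
\end{proof}

\section{Flats and commuting sets}
We extend the product and the form bilinearly to $V\otimes\mathbb C$, and put $|x|^2:=(x,\bar x)$. The Norton inequality for the real and imaginary parts of $x$ reads
\begin{equation}\label{complex}
|x\bar x|^2\geq|x^2|^2 .
\end{equation}

\begin{lemma}\label{matsuo}
Let $Z\subseteq V$ be a set of $n$ idempotents of length $1$ forming a Steiner triple system, and let $0<\lm<1$. Suppose that $(a,b)=\lm$ and $ab=\lm(a+b-c)$ for every triple $\{a,b,c\}$, and that some surjective map $f\colon Z\to\F_3$ has sum zero on every triple. Then $n\leq3(1-\lm)/\lm$.
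\end{lemma}
\begin{proof}
The level sets of $f$ have size $n/3$, and on each triple $f$ is constant or bijective. Let $\zeta$ be a primitive cube root of unity and $x_j:=\sum_a\zeta^{jf(a)}a$. Summing over the triples, we get $x_1^2=(1-\lm-\lm n)x_2$ and $x_1x_2=(1-\lm)x_0$. Moreover $|x_2|^2=n(1-\lm)$ and $|x_0|^2=n(1-\lm+\lm n)$. Now apply~(\ref{complex}) to $x_1$.
\end{proof}

\begin{prop}\label{flat}
The dimension of a flat is bounded by an absolute constant.
\end{prop}
\begin{proof}
Consider first a flat $\F_5^r$ with $n$ points. For distinct points $a,b$ of a line with sum $S$, we have $ab=\frac1{32}(a+b)-\frac1{128}S\pm w$, where $w$ depends only on the line and the sign distinguishes the sides of the pentagon from its diagonals~\cite{IPSS}. Define $x_j$ as above, using a non-zero linear form and a primitive fifth root of unity. Summing over the lines gives, for some $\Omega\in V$,
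$$
x_1x_4=\tfrac{125}{128}x_0+\Omega,\quad x_2x_3=\tfrac{125}{128}x_0-\Omega,\quad x_jx_k=\tfrac{125-n}{128}x_{j+k}\ \ (j,k,j+k\neq0).
$$
Also $|x_0|^2=\frac n{128}(125+3n)$ and $|x_j|^2=\frac{125}{128}n$ for $j\neq 0$. Apply the Norton inequality to the real parts of $\alpha x_1$ and $\beta x_2$, and average over $|\alpha|=|\beta|=1$. This gives $2(x_1x_4,x_2x_3)\geq|x_1x_2|^2+|x_1x_3|^2$. Hence $125(125+3n)\geq(125-n)^2$, that is, $n\leq625$.

Suppose now that there are arbitrarily large flats over $\F_3$. By~\cite{GLR}, if the lines and planes of a large enough affine space over $\F_3$ are coloured with a given number of colours, there is a large subspace in which all lines have one colour and all planes have one colour. So there are arbitrarily large flats in which all pairs have the same type. By Lemma~\ref{matsuo}, with $\lm=\frac1{64}$, this type is $3A$. We may also assume that the values of $y$ for different planes differ by less than $10^{-4}$. Let the number $n$ of points tend to infinity.

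The sum of the vectors $p_\ell$, over the lines through a point, has non-negative square length. So, by Equation~(\ref{meet}), some plane has $y\leq\frac{13}{160}+o(1)$, and then all planes have $y\leq0.0815$.

Summing~(\ref{complex}) over the vectors $\sum_a\zeta^{f(a)}a$, for all linear forms $f$, we get
$$
\sum_{a+d=b+c}(ab,cd)\ \geq\sum_{a+b=c+d}(ab,cd),
$$
where the conditions are read in $\F_3^r$. The terms with $a,b,c$ collinear contribute $O(n^2)$. For any other $a,b,c$, the line $m$ through $c,d$ is parallel to the line $\ell$ through $a,b$ on the left, and meets $\ell$ in the third point of both on the right. By Equation~(\ref{meet}), the left term exceeds the right one by $\kp^2\big((u_\ell,u_m)-\frac{16}{75}\big)$, with $m$ the parallel line. Hence some plane has $\bar q\geq\frac{16}{75}-o(1)>0.213$, contradicting Lemma~\ref{plane}.
\end{proof}

\begin{lemma}\label{2A}
For every $r$, each sufficiently large set of axes of pairwise type $2A$ contains axes $a_1,\dots,a_r$ such that the idempotents $z_{ij}:=a_i+a_j-8a_ia_j$, which have length $1$, satisfy
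$$
(z_{ij},a_i)=(z_{ij},z_{ik})=\tfrac18,\qquad(z_{ij},z_{kl})=0\qquad(i,j,k,l\mbox{ distinct}).
$$
\end{lemma}
\begin{proof}
The subalgebra generated by the set is fixed by the Miyamoto involutions of its members, so it has Jordan type $\frac14$. Let $\sigma_a$ be its automorphism negating the $\frac14$-eigenspace of $a$. By~\cite{HRS2}, the closure of the set under these maps is a Fischer space. Collinear points have inner product $\frac18$, non-collinear points have product zero, and $z_{ij}$ is the third point on the line through $a_i,a_j$. Applying $\sigma_{a_i}$ gives $(z_{ij},z_{ik})=\frac18$. The value $(z_{ij},a_k)=\frac14-8(a_ia_j,a_k)$ is symmetric in $i,j,k$. By Ramsey's theorem we may assume that it is always $0$ or always $\frac18$. In the first case $z_{ij}$ annihilates $a_k$ and $a_l$, hence $z_{kl}$, and we are done.

In the second case $a_1,a_2,a_3$ generate an affine plane. Let $\mu$ be the mean of $s$ further members of the set. For $i\leq3$, the square distance between $\mu$ and its image under $\sigma_{a_i}$ is $7/(4s)$. So $(x,\mu)\to\frac18$ as $s\to\infty$, for each point $x$ of the plane. Thus some $a_j$ outside the plane is collinear with all its nine points. By~\cite[Proposition~4.2]{HS} (see also~\cite{DRS}), a connected Fischer space generated by four points and no fewer belongs to one of $W(A_4)$, $W(D_4)$, $3^3{:}S_4$, $2^{1+6}{:}SU_3(2)'$, or is $\F_3^3$, or is Hall's system of $81$ points, which maps onto $\F_3^3$. The first four do not contain ten pairwise collinear points. The last two are excluded by Lemma~\ref{matsuo}, which allows at most $21$ points when $\lm=\frac18$.
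\end{proof}

\section{Groups with small composition factors}
Call a finite group {\it $d$-small} if its non-abelian composition factors have order at most $d$. This property passes to sections. We use the following theorem of Liebeck and Saxl~\cite[Theorem~2]{LS}: in a finite primitive permutation group, every non-trivial element moves at least a third of the points, unless the group lies between $A_m^r$ and $S_m\wr S_r$, $m\geq5$, in the product action on $r$-tuples of $k$-subsets.

\begin{lemma}\label{gap}
For every $d$ there is $\ep>0$ with the following property. Let $G$ be a $d$-small group generated by the conjugates of an involution $t$. Then
\begin{enumerate}
\item $t$ moves at least a fraction $\ep$ of the points in every non-trivial transitive action of $G$;
\item $\dim[W,t]\geq\ep\dim W$ for every non-trivial irreducible $G$-module $W$ over $\mathbb C$ or over a finite field.
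\end{enumerate}
\end{lemma}
\begin{proof}
For (1), pass to a primitive quotient of the action and apply the theorem just quoted, noting that $m$ is bounded.

For (2), we may assume that the field is algebraically closed, that $W$ is faithful, and that $\dim W>1$. If $W$ is imprimitive, apply (1) to the blocks. Otherwise normal subgroups act homogeneously, and abelian normal subgroups are scalar. Write $\nu(g):=\dim[W,g]$, so that $\nu([g,x])\leq2\nu(g)$. The element $t$ does not centralise $F^*(G)$. If some $O_p(G)$ is non-abelian, then $t$ does not centralise its second centre. Taking at most two commutators we then obtain a non-trivial scalar, so $\dim W\leq4\nu(t)$. If not, $t$ fails to centralise a component $L$, and at most two commutators give a non-central element $g\in L$. As $W$ is a direct sum of non-trivial irreducible $L$-modules, $\dim W\leq|L|\,\nu(g)\leq4|L|\,\nu(t)$, and $|L|$ is bounded in terms of $d$.
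\end{proof}

\begin{prop}\label{small}
If $X$ is a finite connected set whose Miyamoto group $G$ is $d$-small, then $|X|$ is bounded in terms of $d$.
\end{prop}
\begin{proof}
In this proof ``bounded'' means bounded in terms of $d$. We may assume that $X$ generates $V$. Fix $a\in X$ and put $t:=\tau_a$.
\medskip

\noindent{\bf Claim 1.} {\it Sets of pairwise commuting axes in $X$ have bounded size. In particular, boundedly many axes have the same Miyamoto involution.}
\medskip

Let $z$ be an idempotent with $(b,z)\geq\frac18$ for some $b\in X$. Let $\bar z$ be the mean of its $G$-orbit and $\omega$ the mean of $X$. By Lemma~\ref{gap}.(2) and Schur's lemma, the mean of $|z-z^c|^2$ over $c\in X$ is at least $4\ep|z-\bar z|^2$. So $(\omega,z)\geq\frac\ep{32}|z-\bar z|^2$, by~(\ref{basic}). On the other hand $(\omega,z)=(b,\bar z)\geq\frac18-|z-\bar z|$. Thus $(\omega,z)$ is bounded away from zero, and Bessel's inequality bounds the size of an orthonormal family of such idempotents. By Ramsey's theorem and Lemma~\ref{2A}, a large commuting set would give a large family of this kind.
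\medskip

\noindent{\bf Claim 2.} {\it If $L$ is a normal $p$-subgroup of $G$ of class at most $c$, then $|a^L|$ is bounded in terms of $d$ and $c$.}
\medskip

By induction on $c$, the orbit $\Omega:=a^{L'}$ has bounded size $m$. The $L'$-orbits on $a^L$ are identified with the abelian group $A:=L/L'L_a$, on which $t$ acts. The elements of $[A,t]$ have order at most $6$. Suppose that $A$ is large. If $p=2$, put $A_0:=C_A(t)$. This group is large, since it has index $|[A,t]|$ and contains the involutions of $[A,t]$. If $p$ is odd, $C_A(t)$ is covered by $C_L(t)$, so it is bounded by Claim~1. Then $A_0:=[A,t]$ is large and elementary abelian, and $p\in\{3,5\}$. If $x\in L$ has image $\bar x\in A_0$, then $t^x$ acts on the set of orbits $A_0$ trivially when $p=2$, and as $\alpha\mapsto2\bar x-\alpha$ when $p$ is odd.

Fix $r$ exceeding the bounds in Claim~1 and Proposition~\ref{flat}. Choose $x_{ij}\in L$, for $i\leq r$ and $j\leq n$ with $n$ large, whose images lie in $A_0$, each outside the subgroup generated by the previous ones. For $\xi\in\{0,1\}^{r\times n}$, put $x_i:=\prod_jx_{ij}^{\xi_{ij}}$ and $t_i:=t^{x_i}$, and let $t_0:=t$. We define words $g_1,\dots,g_s$, with $s$ bounded, as follows.

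If $p=2$, take the words $x_it_it_jx_i^{-1}$. If they all fix $a$, the axes $a^{x_i}$ are fixed by each other's involutions. If $p$ is odd, let the free product of $r+1$ groups of order $2$ act on $\F_p^r$ by the point reflections in $0$ and in the basis vectors. Take generators for the stabiliser of $0$ in the subgroup of words of even length, and evaluate them at $t_0,\dots,t_r$. If they all fix $a$, there is an equivariant map $\F_p^r\to X$ with $0\mapsto a$. Its composition with the projection to $A$ is the linear map sending the basis to $\bar x_1,\dots,\bar x_r$. Hence, if all words fix $a$ and no row of $\xi$ is zero, we obtain $r$ commuting axes or a flat of dimension $r$, which is impossible.

In both cases each word $g(\xi)$ lies in $L$, stabilises $\Omega$, and is a product of factors $x^{\xi_{ij}}$ with $x\in L$. By P.~Hall's collection process, $g(\xi)=\prod_Jc_J^{\xi_J}$, where $J$ runs through the non-empty sets of at most $c$ indices in order of size, $\xi_J:=\prod_{(i,j)\in J}\xi_{ij}$, and $c_J\in L$ does not depend on $\xi$. By induction on $|J|$, each $c_J$ stabilises $\Omega$. These elements generate a $p$-group, so on the permutation module $\F_p\Omega$ any product of $m$ of the operators $c_J-1$ is zero. Thus the matrix entries of $g(\xi)=\prod_J(1+\xi_J(c_J-1))$ are polynomials in $\xi$ of degree at most $cm$. The product of the $(a,a)$-entries of $g_1,\dots,g_s$ is then a polynomial of degree at most $scm$, which is non-zero at $\xi=0$. Such a polynomial is non-zero on at least a fraction $2^{-scm}$ of the cube. When $r2^{-n}<2^{-scm}$, it is non-zero at some $\xi$ with no zero row. This contradiction proves the claim.
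\medskip

\noindent{\bf Claim 3.} {\it The orbit $a^{F(G)}$ has bounded size.}
\medskip

For a normal subgroup $L$, the number $|t^L|$ is at least the product of the indices $|W:C_W(t)|$ over the factors $W$ of a $G$-chief series of $L$. Such an index is $1$ only if $W$ is central. Let $P:=O_p(G)$ and let $C$ be a Thompson critical subgroup of $P$. Thus $C$ is characteristic, of class at most $2$, and $C_P(C)\leq C$. By Claim~2, the number $k$ of non-central chief factors in $C$ is bounded. So $L:=P\cap O^p(G)$ centralises the factors of a normal series of $C$ of length at most $2k+1$. By Kaloujnine's theorem $L/C_L(C)$ has class at most $2k$, and so $L$ has class at most $4k+1$. Since $G$ is generated by one class of involutions, $|P:L|\leq2$. Claim~2 now bounds $|a^P|$. Finally $t$ centralises $O_p(G)$ for all $p>5$, so Claim~1 applies to the product of these subgroups. This proves the claim.
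\medskip

It follows that $F(G)$ has boundedly many non-central chief factors, and by Lemma~\ref{gap}.(2) they have bounded order. Consider next the subgroups $LL^t$, where $L$ is a component of $G$ not centralised by $t$. By the Baer--Suzuki theorem, $t$ inverts a non-central element of order $3$ or $5$ in each of them. Those of the same order generate an elementary abelian group $E$, of which they are a basis, and $a^E$ is a flat. So, by Proposition~\ref{flat}, $t$ centralises all but boundedly many components. Each $G$-orbit of components contains one not centralised by $t$, and has bounded length by Lemma~\ref{gap}.(1). Hence the number of components is bounded.

The intersection of the centralisers of the chief factors below $F^*(G)$ is $F(G)$. Therefore $|G:F(G)|$ is bounded, and so is $|X|\leq|G:F(G)|\,|a^{F(G)}|$.
\end{proof}

By the classification, there is $d_0$ such that every non-abelian simple group of order greater than $d_0$ has an element of order greater than $6$.

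\begin{lemma}\label{quotient}
Let $G$ be the Miyamoto group of a finite connected set, and let $T^k$ be a non-abelian chief factor, with $T$ simple and $|T|>d_0$. Then $k=1$, so that $G/C_G(T)$ is almost simple.
\end{lemma}
\begin{proof}
If $k>1$, a Miyamoto involution $t$ moves one of the $k$ factors. For $x$ in that factor, $tt^x$ has the same order as $x$, which can exceed $6$.
\end{proof}

\section{Symmetric quotients}
We say that a closed set $X$ {\it covers} $S_n$ if there is a map $\phi$ from $X$ onto the transpositions of $S_n$ with $\phi(a^b)=\phi(a)^{\phi(b)}$. We then say that $a$ lies over $\phi(a)$. For $n\geq3$, $\phi$ induces a homomorphism from the Miyamoto group onto $S_n$. Axes over non-commuting transpositions have type $3A$, $3C$ or $6A$, and axes over disjoint transpositions are never an odd pair.

\begin{lemma}\label{fibre}
If $X$ covers $S_n$ and $n\geq102$, the sets of axes of pairwise type $2A$ lying over one transposition have absolutely bounded size.
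\end{lemma}
\begin{proof}
Suppose there is a large such set over $(1,2)$, and choose $b_j$ over $(1,j)$ for $3\leq j\leq102$. Apply Lemma~\ref{2A} and split the indices into blocks of size $101$. In each block fix an index $i$, and let $v_i$ be the mean of the $100$ idempotents $z_{ik}$ with $k$ in the block. The $v_i$ are pairwise orthogonal, $|v_i|^2<0.14$, and $(a_i,v_i)=\frac18$. By Bessel's inequality, there is $i$ such that all $(b_j,v_i)$ are as small as we wish. By~(\ref{basic}) and convexity, $|v_i-v_i^{b_j}|^2\leq128(b_j,v_i)$. So the mean $c$ of the axes $a_i^{b_j}$ satisfies $(c,v_i)>0.1$. But these axes lie over the transpositions $(2,j)$, so $|c|^2\leq\frac1{100}+\frac{13}{256}<0.07$. This contradicts the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{orth}
For every $r$ there is $n_0$ such that each finite closed set covering $S_n$, with $n\geq n_0$, contains $r$ pairwise orthogonal axes.
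\end{prop}
\begin{proof}
Suppose there are counterexamples $X_n$ for arbitrarily large $n$, and choose them minimal. Then $X_n$ is connected. Let $G$ be its Miyamoto group and $R$ the kernel of $G\to S_n$. We show that $R$ is $d_0$-small. Otherwise, let $T$ be a chief factor below $R$ as in Lemma~\ref{quotient}. Since ${\rm Out}(T)$ is soluble, the image of $C_G(T)$ in $S_n$ contains $A_n$. Then the axes whose involutions have a given image in $G/C_G(T)$ form a smaller counterexample.

Consider the axes over the three transpositions on a set of three points, joined when they are an odd pair. Each component of this graph is a connected set with a $d_0$-small group. So Proposition~\ref{small} gives a constant $k_0$ such that
\begin{equation}\label{degree}
\mbox{all degrees in these graphs are at most $k_0$.}
\end{equation}

Let $X$ be a non-principal ultraproduct of the $X_n$. It lies over the transpositions of an infinite set. Its pairs have types and inner products as before, so $X$ spans a Hilbert space on which the $\tau_a$ act as isometries. It has no $r$ pairwise orthogonal elements, and it satisfies Lemma~\ref{fibre} and~(\ref{degree}).

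A {\it star} is an infinite sequence of axes over distinct transpositions with a common point. We pass freely to subsequences, using Ramsey's theorem. Thus we may assume that all pairs in a star have the same type. The star then converges weakly to a vector $\mu$, and $|\mu|^2\leq\frac{13}{256}$ is the common inner product.
\medskip

\noindent{\bf Claim 1.} {\it There is a closed subset $Y$ containing a star, with the following property. If $c\in Y$ and a star in $Y$ lies over transpositions disjoint from that of $c$, then all but finitely many of its members have type $4A$ or $4B$ with $c$.}
\medskip

Put $Y_0:=X$. If some $c_i\in Y_{i-1}$ has constant inner product $\theta_i\in\{0,\frac18\}$ with a star in $Y_{i-1}$, put $Y_i:=\{b\in Y_{i-1}\mid(b,c_i)=\theta_i\}$. This set is closed and contains a star. The value $0$ occurs fewer than $r$ times. The value $\frac18$ occurs at most four times: otherwise the sum $c$ of five of the $c_i$ and the limit $\mu$ of a star would satisfy $|c|^2=\frac{15}2$ and $(c,\mu)=\frac58$, giving $|\mu|^2\geq\frac5{96}>\frac{13}{256}$. So the process stops at a set $Y$ in which no axis commutes with all members of a star. If $c$ had type $6A$ with all members of a star as in the claim, the corresponding opposites of $c$ would form a star over the same transpositions, commuting with $c$. The claim follows.
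\medskip

\noindent{\bf Claim 2.} {\it No star in $Y$ consists of odd pairs.}
\medskip

Suppose that $(a_j)_{j\geq1}$ is such a star, with $a_j$ over $(0,j)$, and put $a_{jk}:=a_j^{a_k}=a_k^{a_j}$. For distinct $j,k>1$, the map $\tau_{a_j}\tau_{a_k}$ sends the closed triple $\{a_{1k},a_1,a_k\}$ to $\{x_{jk},y_{jk},a_j\}$, where
$$
x_{jk}:=a_1^{a_{jk}}=x_{kj},\qquad y_{jk}:=a_{1j}^{a_k}.
$$
The latter triple lies over the transpositions on $\{0,1,j\}$. So, by~(\ref{degree}), for fixed $j$ both $x_{jk}$ and $y_{jk}$ take at most $k_0$ values. Colour the triples $j<k<l$ according to whether $x_{jk}=x_{jl}$ and whether $x_{jl}=x_{kl}$. On an infinite homogeneous set both equalities must hold, so we may assume that $x_{jk}=x$ is constant. We may also assume that $y_{2k}=y$ is constant and, by Claim~1, that $b:=a_{34}$ does not commute with $a_2$. Now $a_1^b=x$ and, since $\tau_b=\tau_{a_3}\tau_{a_4}\tau_{a_3}$, also $a_{12}^b=y$. Hence $\tau_b$ sends the triple $\{a_1,a_{12},a_2\}$ to $\{x,y,a_2\}$ and fixes $a_2$, a contradiction.
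\medskip

Therefore every star in $Y$ has a subsequence of type $6A$, whose limit has square length $\frac5{256}$. By the Cauchy--Schwarz inequality for the limits,
\begin{equation}\label{CS}
\mbox{no two stars $(x_j)$, $(y_k)$ in $Y$ have $(x_j,y_k)\geq\tfrac1{32}$ for all $j<k$.}
\end{equation}
Take a star $(a_j)$ in $Y$, with $a_j$ over $(0,j)$. Whenever $a_j$ has type $6A$ with $a_1$, replace it by its opposite, which also lies over $(0,j)$. So we may assume that $a_1,a_j$ is an odd pair for all $j>1$, and that $a_j,a_k$ has type $6A$ for $1<j<k$. Put $b_k:=a_1^{a_k}$. This axis lies over $(1,k)$, and $\tau_{b_k}$ swaps $a_1$ and $a_k$.
\medskip

\noindent{\bf Claim 3.} {\it Let $x_j\in Y$ lie over $(0,j)$, for $j>1$. After passing to a subsequence of the indices, $x_j^{b_k}$ does not depend on $k>j$.}
\medskip

By Claim~1 and~(\ref{CS}), we may assume that $x_j,b_k$ has type $4B$ for all $j<k$. Fix $x=x_j$, and let $M$ be a weak operator limit of the $\tau_{b_k}$ along a non-principal ultrafilter. It is a self-adjoint contraction with $(Mx,x)=\frac18$. Each moment $(M^sx,x)$ is an iterated limit of inner products of axes, so the moments take finitely many values. Hence the spectral measure of $x$ is supported on $\{0,\pm1\}$, and $|Mx|^2\geq(Mx,x)=\frac18$. So, along a subsequence, the axes $x^{b_k}$ are all equal or have pairwise type $2A$. They lie over $(0,j)$, so Lemma~\ref{fibre} excludes the second case. A diagonal argument gives the claim.
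\medskip

By Claim~3, we may assume that $x_j:=a_j^{b_k}$ does not depend on $k>j$. The pair $x_j,a_1$ has type $6A$. Let $y_j$ be the opposite of $x_j$ for this pair. It lies over $(0,j)$ and has type $3A$ with $a_1$. By Claim~3 again, we may assume that $o_j:=y_j^{b_k}$ does not depend on $k>j$. Then $(o_j)$ is a star with $(o_j,a_k)=\frac{13}{256}$ for all $j<k$, contradicting~(\ref{CS}).
\end{proof}

\begin{prop}\label{wreath}
Let $X$ be a finite connected set whose Miyamoto group $G$ has a quotient $A_n$ or $S_n$. If $n$ is sufficiently large, $X$ is of wreath type $(K,n)$, and $|K|$ is bounded by an absolute constant.
\end{prop}
\begin{proof}
All estimates are for $n\to\infty$, uniformly in $X$. An involution of $S_n$ with at least three transpositions inverts an element of order $7$. So the Miyamoto involutions act on the $n$ points as transpositions or as double transpositions. In the second case the axes over the elements $(1,2)(i,j)$ cover $S_{n-2}$. In both cases, by Proposition~\ref{orth} and~(\ref{sparse}), the mean $\omega$ of $X$ has $|\omega|^2=o(1)$.

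Let $X_i$ be the set of axes whose involution moves the point $i$, and let $\mu_i$ be its mean. Since $\omega$ is the mean of the $\mu_i$ and $G$ is $2$-transitive on the points, $(\mu_i,\mu_j)=o(1)$ for $i\neq j$. Hence $xy=0$ for all but a fraction $o(1)$ of the pairs in $X_i\times X_j$, and so $|\mu_i\mu_j|=o(1)$. For $a\in X_1$, the second inequality in~(\ref{basic}) gives $(a,\mu_1)^2\leq\frac1{64}|\mu_1|^2+o(1)$. Averaging over $a$, we get
$$
|\mu_1|^4\leq\tfrac1{64}|\mu_1|^2+o(1).
$$
For almost all pairs in $X_1$, the supports meet only in the point $1$. In the case of double transpositions these pairs have type $6A$, so $|\mu_1|^2\geq\frac5{256}-o(1)$, which is impossible. Thus $X$ covers $S_n$, and almost all pairs in $X_1$ have type $3C$. The stabiliser $G_i$ of the point $i$ is transitive on $X_i$. So each $a\in X_i$ has type $3C$ with almost all of $X_i$.

Now let $a\notin X_i$. The set of axes $b\notin X_i$ with $(b,\mu_i)=(a,\mu_i)$ is closed and $G_i$-invariant, so it covers $S_{n-1}$. By Proposition~\ref{orth} and Bessel's inequality, $(a,\mu_i)=o(1)$. So $a$ has type $2B$ with almost all of $X_i$.

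Let $a,c$ lie over distinct transpositions, with $c$ over $(i,j)$ and $a\notin X_i$. Almost every $b\in X_i$ has type $2B$ with $a$ and type $3C$ with $c$. For such $b$, the map $\tau_b$ sends the pair $a,c$ to the pair $a,b^c$. As $b^c$ runs through almost all of $X_j$, the pair $a,c$ has type $3C$ if $a\in X_j$, and type $2B$ otherwise.

We recover $K$ by the usual argument for Dowling geometries (compare~\cite{KK}). Choose an axis over each $(i,i+1)$. Their involutions satisfy the Coxeter relations, so they generate a subgroup $\Sigma\cong S_n$. Let $K$ be the set of axes over $(1,2)$. The pointwise stabiliser of $\{1,2\}$ in $\Sigma$ acts trivially on $K$. So we may put $[i,j;k]:=k^g$, for $k\in K$ and any $g\in\Sigma$ with $1^g=i$ and $2^g=j$. Define $kl$ by requiring that
$$
\big\{[i,j;k],\ [j,h;l],\ [i,h;kl]\big\}
$$
be a closed triple, for distinct $i,j,h$. This product makes $K$ a quasigroup. It is associative, since the involutions of $[1,2;k]$ and $[3,4;m]$ commute in their action on $[2,3;l]$. So $K$ is a group, whose identity is the chosen axis over $(1,2)$. Applying the involution $(1,3)\in\Sigma$ of $[1,3;1]$ to $[1,2;k]$ shows that $[3,2;k]=[2,3;k^{-1}]$. We have thus identified $X$ with $X(K,n)$, and $a^b$ is given by conjugation when $a,b$ lie over distinct transpositions. The same then holds for all $a,b$, since $a$ completes a closed triple with two axes over other transpositions.

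The product of the involutions of $[1,2;1]$ and $[1,2;k]$ has order divisible by that of $k$. So the elements of $K$ have order at most $6$, and $K\wr S_3$ is $d_0$-small. Proposition~\ref{small}, applied to the connected subset $X(K,3)$, bounds $|K|$.
\end{proof}

\section{Proofs of the main results}
It remains to exclude the large groups of Lie type.

\begin{lemma}\label{classical}
Fix an odd integer $m\geq5$. If $T$ is a simple classical group of sufficiently large dimension, every involution $t\in{\rm Aut}(T)$ normalises a subgroup $A_m$ of $T$ and acts on it as a transposition.
\end{lemma}
\begin{proof}
Let $W$ be the natural module, with its form if it has one. Then $t$ is induced by a semilinear similarity with scalar square or, if $T$ is linear, possibly by a polarity. We regard $t$ as part of the structure of $W$. For a space $E$ with a structure of the same kind, let $E^{(2)}$ be $E\perp E$ with $t$ composed with the swap of the summands. It suffices to find $E\neq0$ such that $E^{(2)}\perp E^{m-2}$ is isomorphic to an orthogonal summand of $W$. Indeed, we can then let $A_m$ permute the $m$ copies of $E$.

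Suppose first that the characteristic is odd or that $t$ is not induced by a linear map. If $W$ is the orthogonal sum of two eigenspaces $W_\pm$ of $t$, with $\dim W_+\geq\dim W_-$, take $E\leq W_+$ such that $E$, with its form doubled, is isometric to a non-degenerate subspace of $W_-$ of dimension $1$ or $2$. Otherwise the structure of $W$ amounts to that of a single space over a finite field, with or without a non-degenerate form. This is clear for a polarity, follows by Galois descent for a properly semilinear map, and is seen by regarding $W$ as a module for the algebra generated by $t$ for a linear map. Such a space of large dimension has every small space of the same kind as a summand, so any $E$ of least dimension will do.

Suppose now that $t$ is linear and the characteristic is $2$. By~\cite{AS}, $W$ is the orthogonal sum of a space on which $t$ is trivial, of $r$ copies of $E_0^{(2)}$, where $E_0$ has dimension at most $2$ and trivial action, and, in the symplectic and orthogonal cases, of at most two planes on which $t$ is a transvection. If $r\geq m$, take $E=E_0^{(2)}$, for which $E^{(2)}\cong E\perp E$. If $0<r<m$, take $E=E_0$. If $r=0$, use instead the deleted permutation module for $S_m$. It has an invariant non-degenerate quadratic form, a transposition acts on it as a transvection, and by Witt's theorem it is a summand of $W$ on which $t$ acts in this way.
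\end{proof}

\begin{lemma}\label{lie}
Only finitely many simple groups of Lie type are socles of almost simple quotients of Miyamoto groups of finite connected sets.
\end{lemma}
\begin{proof}
Let $\bar G$ be such a quotient for the set $X$, with socle $T$, and let $t$ be the image of a Miyamoto involution. If the rank of $T$ is large, Lemma~\ref{classical} gives a closed subset of $X$ covering $S_m$, with $m$ large. By Proposition~\ref{orth} and~(\ref{sparse}), $t$ commutes with more than two thirds of its conjugates. Passing to a primitive quotient of the conjugation action on $t^{\bar G}$, we contradict the theorem of Liebeck and Saxl. So the rank is bounded.

The groups $T\langle t\rangle$ therefore have faithful representations of bounded degree in the defining characteristic $p$. Suppose there are infinitely many $T$, and let $T^*\langle t\rangle$ be an ultraproduct, which is a linear group. Let $H$ be the identity component of the Zariski closure of $T^*$. The subgroup $T^*\cap H$ has finite index in $T^*$ and is defined by polynomial equations. Since the $T$ are simple of unbounded order, \L o\'s's theorem gives $T^*\leq H$. The identity $(tt^g)^{60}=1$ holds for all $g\in H$. So the characteristic polynomial of $tt^g$ takes finitely many values on the connected group $H$, and is constant. Hence, for some $T$, all the $tt^g$ with $g\in T$ are $p$-elements. This contradicts the Baer--Suzuki theorem if $p=2$, and Glauberman's $Z^*$-theorem if $p$ is odd.
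\end{proof}
\medskip

\noindent{\it Proof of Theorem~\ref{main}}.
By the classification and Lemmas~\ref{quotient} and~\ref{lie}, there is $d$ such that the Miyamoto group of a finite connected set $X$ either is $d$-small or has a quotient $A_n$ or $S_n$, with $n\geq5$ large enough for Proposition~\ref{wreath}. In the first case $|X|$ is bounded, by Proposition~\ref{small}. In the second case $X$ is of wreath type $(K,n)$ with $|K|$ bounded. Take for $N$ the larger of the two bounds.
\hfill$\square$
\medskip

\noindent{\it Proof of Corollary~\ref{cor}}.
A set of wreath type $(K,n)$ covers $S_n$, so for $n\geq5$ its group is neither soluble nor perfect. This gives (1). For (2), note that $(\mathbf 1,a)=1$ for every axis $a$. So $(\mathbf 1,\mathbf 1)\geq1$, and we may assume that $X$ is of wreath type. Then $X$ contains $\lfloor n/2\rfloor$ pairwise orthogonal axes, and Bessel's inequality gives $n\leq3(\mathbf 1,\mathbf 1)$. Hence $|X|=|K|\binom n2\leq5N(\mathbf 1,\mathbf 1)^2$.
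\hfill$\square$

\end{document}
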